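\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
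\numberwithin{equation}{section}

\begin{document}

\title[Irrational Deligne--Simpson varieties]{Stable irrationality of Deligne--Simpson varieties in rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the variety of $n$-tuples in $\SL_2$ with prescribed traces and product equal to the identity. For general traces and $n\geq4$, it has a rational point and it becomes rational over a quadratic extension. We prove that, for every $n\geq 4$, it is not stably rational over the field $\cc(t_1,\dots,t_n)$ generated by the traces. We also give explicit stably irrational members over every number field. This settles the genus zero counterpart of a question of Rapinchuk, Benyash-Krivetz, and Chernousov on commutator varieties. The obstruction is a symbol of degree $n-1$ which vanishes at infinity. Finally, we show that the same phenomenon occurs for sums of matrices in $\fsl_2$, while for long sums in $\fsl_m$ with $m\geq 3$ the generic variety is stably rational.
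\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The representations of the fundamental group of a surface are the solutions of a single matrix equation. It is a basic problem to decide whether these solutions admit a one-to-one rational parametrization. For closed orientable surfaces, Rapinchuk, Benyash-Krivetz, and Chernousov proved that the variety of representations in $\GL_m$ is rational over $\qq$~\cite{RBC96}. For $\SL_m$, they asked about the rationality of the commutator varieties $\{[A,B]=C\}$ over their field of definition. These varieties correspond to a torus with one hole and prescribed boundary monodromy. Bandman, Kunyavski\u{\i}, and Skorobogatov recently showed that they can be irrational for $\SL_2$~\cite{BKS25}. Their approach goes through conic bundles over surfaces and concerns equations in two matrices.

In this article, we study the same question for spheres with any number of holes. Let $K$ be a field of characteristic zero and let $t\in K^n$. We define
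\[
X(t):=\{(C_1,\dots,C_n)\in \SL_2^n \mid \tr C_i=t_i,\ C_1\cdots C_n=1\}.
\]
This is the variety of solutions of the Deligne--Simpson problem in rank two (see~\cite{Sim91}). For general $t$ and $n\geq 4$, it is smooth of dimension $2n-3$ and it has a $K$-point. Furthermore, it is rational as soon as the eigenvalues of a single $C_i$ lie in the ground field (see Proposition~\ref{prop:geometry}). It is cut out by just three equations in a product of $n$ rational quadric surfaces. So one might expect it to be rational over $K$ for large $n$. Our first theorem says that this never happens for generic traces.

\begin{theorem}\label{thm:generic}
Let $k$ be a field of characteristic zero, for instance $k=\cc$. Let $n\geq 4$ and let $K=k(t_1,\dots,t_n)$ be a rational function field. Then $X(t)$ is not retract rational over $K$. In particular, it is not stably rational over $K$.
\end{theorem}

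In other words, for $r\geq 3$ the function field of $\SL_2^r$ is not stably purely transcendental over the subfield generated by
\[
\tr C_1,\ \dots,\ \tr C_r,\ \tr(C_1\cdots C_r).
\]
For one matrix the situation is different: the function field of $\SL_m$ is purely transcendental over its subfield of invariants (see~\cite{CKPR11}, where all simple groups are considered). We deduce Theorem~\ref{thm:generic} from the following local criterion.

\begin{theorem}\label{thm:local}
Let $K$ be a field of characteristic zero with a discrete valuation $w$, uniformizer $\varpi$, and residue field $\kappa$ of characteristic different from two. Let $n\geq 4$, $e\geq 1$, and $t\in K^n$. Assume that the following conditions hold:
\begin{enumerate}
\item the elements $t_1-2,\dots,t_{n-1}-2$ are non-zero, lie in a single square class of $K$, and have odd valuations larger than $2e$; and
\item $t_n-2=\varpi^{2e}a$, where $a$ is a unit whose residue is not a square in $\kappa$.
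\end{enumerate}
Then $X(t)$ is smooth, geometrically rational, and has a $K$-point, but it is not retract rational over $K$.
\end{theorem}

Taking $t_1=\dots=t_{n-1}=2+\varpi^3$ and $t_n=2+a\varpi^2$ at an odd prime, we obtain arithmetic examples.

\begin{corollary}\label{cor:number-fields}
Let $K$ be a number field and let $n\geq 4$. There exists $t\in K^n$ such that $X(t)$ is geometrically rational, has a $K$-point, and is not stably rational over $K$. Over $\qq$ one can take $t=(29,\dots,29,20)$.
\end{corollary}

\subsection{Sums of matrices}
The square of a matrix in $\fsl_2$ is a scalar. For $a\in K^n$, the additive version of $X(t)$ is
\[
Y(a):=\{(x_1,\dots,x_n)\in\fsl_2^n\mid x_i^2=a_i,\ x_1+\dots+x_n=0\}.
\]
It parametrizes closed polygons with prescribed side lengths in a three-dimensional quadratic space. Euclidean polygons are discussed in Example~\ref{ex:polygons}.

\begin{theorem}\label{thm:additive}
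Let $(K,w)$ be as in Theorem~\ref{thm:local} and let $n\geq 4$. Assume that $a_1,\dots,a_{n-1}\in K^*$ lie in a single square class and have odd positive valuations. Assume that $a_n$ is a unit whose residue is not a square. Then $Y(a)$ is smooth, geometrically rational, and has a $K$-point, but it is not retract rational over $K$. The same conclusion holds for independent variables $a_1,\dots,a_n$ over $k(a_1,\dots,a_n)$.
\end{theorem}

This behavior is special to rank two, as the next theorem shows.

\begin{theorem}\label{thm:higher-rank}
Let $m\geq 3$ and $n\geq m^2-1$. Let $f_1,\dots,f_n$ be independent generic monic polynomials of degree $m$ whose roots add up to zero. Let $K$ be generated over $k$ by their coefficients. Then the variety of tuples in $\fsl_m^n$ with sum zero and characteristic polynomials $f_1,\dots,f_n$ is stably rational over $K$.
\end{theorem}

\subsection{The obstruction}
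The model for our argument is a real phenomenon. For suitable traces in the interval $(-2,2)$, the real character variety of a sphere with holes has a compact component made of non-unitary representations. This was found by Benedetto and Goldman for $n=4$~\cite{BG99}, and by Deroin and Tholozan for every $n$~\cite{DT19}. Additively, the reason is the reverse triangle inequality in Minkowski space: if the sum of some future-pointing time-like vectors has bounded length, then all their inner products are bounded. Real components give no information over $\cc(t_1,\dots,t_n)$. They also give none for the example $(29,\dots,29,20)$, which is rational over $\rr$.

We replace positivity by the anisotropy of a quadratic form of rank $2n-2$, and we prove a reverse triangle inequality over henselian fields (Lemma~\ref{lem:reverse}). As a result, a certain symbol $\xi$ of degree $n-1$ vanishes at infinity. The use of symbols in rationality problems goes back to Colliot-Th\'el\`ene and Ojanguren~\cite{CTO89}. The idea of replacing a resolution by the vanishing of a class along the bad locus is due to Schreieder~\cite{Sch19}. On $X(t)$, we only know that $\xi$ vanishes along the rim of a $w$-adic neighborhood of the trivial representation. In Section~\ref{sec:curves}, we show that this is enough, by means of a reciprocity law on a model of $\pp^1$.

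\subsection{Cases which are not settled}
Our results concern genus zero. We do not decide whether the variety of $\SL_2$-representations of a closed orientable surface is rational in every genus, which is the central problem in this circle of questions. The method does not apply there, because the reverse triangle inequality fails in the presence of a handle. We also do not determine all the traces $t$ for which $X(t)$ is stably rational over a given field.

\section{Preliminaries}

In this section, we collect the facts about retract rationality, Galois cohomology, and traceless matrices which are used below. All fields have characteristic different from two.

\subsection{Retract rationality}

\begin{definition}
An integral $K$-variety $X$ is \emph{retract rational} if there are a dense open subset $U\subset X$, an open subset $V$ of an affine space, and morphisms $U\to V\to U$ whose composition is the identity.
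\end{definition}

Over an infinite field, stably rational varieties are retract rational~\cite{Sal84}. Let $U$ be as above, let $F/K$ be a field extension, and let $p,p'\in U(F)$. Using a line through the images of $p$ and $p'$ in $V$, we obtain a rational map $\varphi\colon\pp^1_F\dashrightarrow X_F$ which is regular at $0$ and $\infty$ and satisfies
\begin{equation}\label{eq:connect}
\varphi(0)=p,\qquad \varphi(\infty)=p'.
\end{equation}

\subsection{Residues}
We write $H^j(L)$ for the Galois cohomology group $H^j(L,\zz/2)$. The class of $b\in L^*$ in $H^1(L)$ is denoted by $(b)$, and cup products are denoted by juxtaposition. We have $(b)(-b)=0$, and $(d)(b)=0$ whenever $b$ is a value of the form $\langle 1,-d\rangle$. Moreover, by~\cite[Lemma 1.3]{Mil70}, we have
\begin{equation}\label{eq:steinberg}
(b_1)\cdots(b_s)=0\quad\text{ whenever }\quad b_1+\dots+b_s=1.
\end{equation}

A discrete valuation $v$ on $L$ with residue field $\kappa(v)$ has a residue map $\partial_v\colon H^j(L)\to H^{j-1}(\kappa(v))$. If $b_2,\dots,b_j$ are units, then
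\[
\partial_v\big((b_1)(b_2)\cdots(b_j)\big)=v(b_1)\,(\bar b_2)\cdots(\bar b_j).
\]
Let $z$ be a closed point of a one-dimensional integral excellent scheme $C$. We denote by $\partial_{C,z}$ the sum, over the points of the normalization above $z$, of the residue map followed by the corestriction to $\kappa(z)$. We will use three standard facts. For the first two see~\cite[\S\S1--2]{Ros96}, and for the third see~\cite[\S1]{Kat86}.

\begin{theorem}\label{thm:reciprocity}
The following statements hold.
\begin{enumerate}
\item If $C$ is a proper integral curve over a field $E$, then $\sum_{z\in C}\Cor_{\kappa(z)/E}\circ\,\partial_{C,z}=0$.
\item For a finite extension of complete discretely valued fields, the residue maps commute with corestriction.
\item Let $z$ be a point of codimension two of a normal integral excellent scheme on which $2$ is invertible. Then $\sum_{C\ni z}\partial_{C,z}\circ\partial_C=0$, where $C$ runs over the prime divisors through $z$.
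\end{enumerate}
\end{theorem}

\subsection{Traceless matrices}
For $x,y\in\fsl_2(L)$ we have
\begin{equation}\label{eq:clifford}
xy+yx=\tr(xy).
\end{equation}
The bilinear form $B_x(v,v'):=\det(v,xv')$ on $L^2$ is symmetric. We write $q_x(v):=B_x(v,v)$. Explicitly,
\begin{equation}\label{eq:form}
q_x(v)=\gamma v_1^2-2\alpha v_1v_2-\beta v_2^2
\quad\text{ for }\quad
x=\begin{pmatrix}\alpha&\beta\\ \gamma&-\alpha\end{pmatrix}.
\end{equation}
If the scalar $x^2=\alpha^2+\beta\gamma$ is non-zero, then $q_x\simeq b\langle 1,-x^2\rangle$ for every non-zero value $b$ of $q_x$. For $g\in\GL_2(L)$, we have
\begin{equation}\label{eq:conj}
q_{gxg^{-1}}(gv)=\det(g)\,q_x(v)\qquad\text{and}\qquad q_x(xv)=-x^2\,q_x(v).
\end{equation}

\begin{lemma}\label{lem:lattice}
Let $\oo$ be a discrete valuation ring with fraction field $L$ in which $2$ is invertible. Let $x_1,\dots,x_r\in\fsl_2(L)$ satisfy $\tr(x_ix_j)\in\oo$ for all $i$ and $j$. Then the tuple $(x_i)$ is conjugate under $\GL_2(L)$ to a tuple in $\fsl_2(\oo)$. In particular, the trace of every word in the $x_i$ lies in $\oo$.
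\end{lemma}

\begin{proof}
By~\eqref{eq:clifford}, the $\oo$-algebra $A$ generated by the $x_i$ is spanned by the products $x_{i_1}\cdots x_{i_s}$ with $i_1<\dots<i_s$. Hence $A\cdot\oo^2$ is a lattice in $L^2$ which is stable under every $x_i$. It suffices to choose a basis of this lattice.
\end{proof}

\section{Rational points and geometric rationality}

In this section, we prove the positive assertions in the main theorems. The field $K$ has characteristic zero. From now on, we put $r:=n-1$.

\begin{definition}
Write $t_i=\lambda_i+\lambda_i^{-1}$ over $\overline K$. We say that $t$ is \emph{non-resonant} if $t_i\neq\pm2$ for all $i$ and $\lambda_1^{\pm1}\cdots\lambda_n^{\pm1}\neq1$ for all choices of signs. We say that $a$ is \emph{non-resonant} if $a_i\neq0$ for all $i$ and $\pm\sqrt{a_1}\pm\dots\pm\sqrt{a_n}\neq0$ for all choices of signs.
\end{definition}

Parametrizing local systems by transporting an eigenvector is a well-known device (see, e.g.,~\cite{FG06}). We include the argument, since we need irreducibility for special parameters.

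\begin{proposition}\label{prop:geometry}
Let $n\geq4$ and let $t$ and $a$ be non-resonant. Then $X(t)$ and $Y(a)$ are smooth and geometrically integral of dimension $2n-3$, and they have $K$-points. They are rational over $K(\lambda_n)$ and over $K(\sqrt{a_n})$, respectively.
\end{proposition}

\begin{proof}
By non-resonance, the matrices of a geometric point of either variety have no common eigenvector. So no non-zero element of $\fsl_2$ commutes with all of them. Consider the product map from the product of the $n$ conjugacy classes to $\SL_2$. The image of its differential at a point of $X(t)$ is
\[
\sum_j\Ad(C_1\cdots C_{j-1})(1-\Ad C_j)\,\fsl_2 .
\]
Its orthogonal complement for the trace form is the common centralizer of the $C_j$, which is zero. For the sum map, the image is $\sum_j[\fsl_2,x_j]$ and the same conclusion holds. Thus both varieties are smooth of pure dimension $2n-3$.

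Next, we work over a field containing $\lambda_n$. The $\lambda_n$-eigenline of $C_1\cdots C_r$ defines a Zariski locally trivial fibration $X(t)\to\pp^1$. Its fiber $\Phi$ is given by $C_1\cdots C_re_1=\lambda_ne_1$, and it has pure dimension $2r-2$. Put $v_{r+1}=e_1$ and $v_j=C_jv_{j+1}$, so that $v_1=\lambda_ne_1$. We stratify $\Phi$ by the set $I$ of indices $j$ for which $v_j$ and $v_{j+1}$ are proportional. If $j\notin I$, there is a unique matrix in $\SL_2$ of trace $t_j$ that sends $v_{j+1}$ to $v_j$. If $j\in I$, then $v_j=\lambda_j^{\pm1}v_{j+1}$ and there is a one-parameter family of such matrices. Non-resonance excludes $|I|=r$. So the stratum has dimension at most
\[
2(r-|I|-1)+|I|=2r-2-|I|.
\]
Hence the stratum $I=\emptyset$ is dense. The vectors $v_2,\dots,v_r$ identify it with a non-empty open subset of $\af^{2r-2}$.

For $Y(a)$, in the coordinates~\eqref{eq:form}, the corresponding fiber is given by
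\[
\alpha_i^2+\beta_i\gamma_i=a_i\quad(i\leq r),\qquad \sum_{i\leq r}\beta_i=0,\qquad\sum_{i\leq r}\alpha_i=\sqrt{a_n}.
\]
Let $I$ be the set of indices with $\beta_i=0$. Again $|I|<r$, and the stratum has dimension at most $2r-2-|I|$. On the stratum $I=\emptyset$ we can solve for the $\gamma_i$, and the remaining equations are linear. This proves integrality and rationality in both cases.

Finally, we construct $K$-points. Fix $\mu\in K^*\setminus\{\pm1\}$ and let $D=\diag(\mu,\mu^{-1})$. The traces of $C$ and of $C^{-1}D$ are independent linear forms in the diagonal entries of $C\in\SL_2$. Hence $D$ is a product of two matrices in $\SL_2(K)$ with arbitrary traces. A matrix in $\SL_2(K)$ of trace $\mu+\mu^{-1}$ is conjugate to $D$ under $\GL_2(K)$. By induction, $D$ is a product of $s$ matrices with arbitrary traces for every $s\geq2$, and so is $D^{-1}$. Thus we can solve $C_1C_2=D$ and $C_3\cdots C_n=D^{-1}$ over $K$. For $Y(a)$ we argue in the same way with $D=\diag(\mu,-\mu)$, using the identity $(D-x)^2=\mu^2-2\mu\alpha+x^2$.
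\end{proof}

\section{A symbol which vanishes at infinity}

In this section, we define the obstruction and we prove the reverse triangle inequality. For a tuple $\mathbf x=(x_1,\dots,x_r)$ in $\fsl_2(L)$, we consider the orthogonal sum
\[
q_{\mathbf x}:=q_{x_1}\perp\dots\perp q_{x_r}.
\]

\begin{definition}\label{def:symbol}
Fix $d\in L^*$ and assume that $x_i^2\in dL^{*2}$ for every $i$. Choose a non-zero value $b_i$ of $q_{x_i}$ for each $i$. We define
\[
\xi(\mathbf x):=(d)(-b_1b_2)(-b_1b_3)\cdots(-b_1b_r)\in H^r(L).
\]
\end{definition}

\begin{lemma}\label{lem:symbol}
The class $\xi(\mathbf x)$ does not depend on the choice of the $b_i$, and it is invariant under conjugation by $\GL_2(L)$. If $q_{\mathbf x}$ is isotropic, then $\xi(\mathbf x)=0$.
\end{lemma}

\begin{proof}
The ratio of two choices of $b_i$ is a value of $\langle1,-d\rangle$, so its class is annihilated by $(d)$. By~\eqref{eq:conj}, conjugation multiplies all the $b_i$ by the same scalar. This proves the first assertion.

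Assume that $q_{\mathbf x}$ is isotropic. If some $q_{x_i}$ is isotropic, then $d$ is a square and there is nothing to prove. Otherwise, we can choose the $b_i$ so that $\sum_{i\in I}b_i=0$ for some non-empty set $I$. Fix $j\in I$. The relation $(-b_1b_j)(b_1b_j)=0$ gives
\[
\xi(\mathbf x)=(d)\prod_{i\neq j}(-b_i/b_j).
\]
The elements $-b_i/b_j$ with $i\in I\setminus\{j\}$ add up to $1$. So this product vanishes by~\eqref{eq:steinberg}.
\end{proof}

In the next lemma the valuation may have any rank. We write it multiplicatively, with values in the divisible hull of the value group.

\begin{lemma}\label{lem:reverse}
Let $(L,|\cdot|)$ be a henselian valued field of residue characteristic different from two. Let $\mathbf x$ be a tuple in $\fsl_2(L)$ and put $x=x_1+\dots+x_r$. Assume that $q_{\mathbf x}$ is anisotropic and that $|x^2|\leq1$. Then $|\tr(x_ix_j)|\leq1$ for all $i$ and $j$.
\end{lemma}

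\begin{proof}
Let $q(v)=B(v,v)$ be any anisotropic form over $L$. Then
\begin{equation}\label{eq:CS}
|B(v,v')|^2\leq|q(v)|\,|q(v')|.
\end{equation}
Indeed, otherwise $B(v,v')^2-q(v)q(v')$ is a non-zero square by Hensel's lemma, and $v,v'$ span a hyperbolic plane. It follows that $|q|^{1/2}$ is an ultrametric norm. If $v$ and $v'$ are orthogonal, then~\eqref{eq:CS} applied to $v$ and $v+v'$ gives $|q(v)|\leq|q(v+v')|$.

Note that $q_x(v)=q_{\mathbf x}(v,\dots,v)$. Hence $q_x$ is anisotropic, the matrix $x$ is invertible, and $\|v\|:=|q_x(v)|^{1/2}$ is a norm on $L^2$. By the previous paragraph, we have $|q_{x_i}(v)|\leq\|v\|^2$. Using~\eqref{eq:CS} for $q_{x_i}$, we obtain
\[
|B_{x_i}(v',v)|\leq\|v'\|\,\|v\|.
\]
Let $v\in L^2$ and put $v'=x^{-1}x_iv$. Then $q_x(v')=\det(v',x_iv)=B_{x_i}(v',v)$, and so $\|v'\|\leq\|v\|$. By~\eqref{eq:conj} and the assumption $|x^2|\leq1$, we deduce
\[
\|x_iv\|=\|xv'\|\leq\|v'\|\leq\|v\|.
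\]
Thus no $x_i$ increases the norm. The same is then true for the scalar $x_ix_j+x_jx_i=\tr(x_ix_j)$.
\end{proof}

\section{The symbol along rational curves}\label{sec:curves}

In this section, we prove that the residue of $\xi$ takes the same value at any two integral points of a rational curve. We work in a setting which includes both $X(t)$ and $Y(a)$.

\begin{notation}\label{not:Z}
Let $(K,w)$ be a complete discretely valued field of characteristic zero. Let $\oo_K$ be its valuation ring, $\mm$ its maximal ideal, and $\kappa$ its residue field, which has characteristic different from two. We fix the following data:
\begin{enumerate}
\item an integer $r\geq3$ and an element $d\in K^*$ of odd valuation;
\item elements $a_1,\dots,a_r\in\mm\cap dK^{*2}$;
\item a unit $a\in\oo_K^*$ whose residue is not a square; and
\item a polynomial $h$, with coefficients in $\mm$, in the traces of words in $x_1,\dots,x_r$.
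\end{enumerate}
Let $Z\subset\fsl_2^r$ be the $K$-scheme defined by
\begin{equation}\label{eq:Z}
x_i^2=a_i\quad(1\leq i\leq r),\qquad (x_1+\dots+x_r)^2=a+h(\mathbf x).
\end{equation}
The class $\xi(\mathbf x)$ is defined for every point of $Z$ with values in a field.
\end{notation}

\begin{proposition}\label{prop:curves}
Let $F$ be a complete discretely valued extension of $K$, with valuation ring $\oo_F$, residue field $\kappa_F$, and residue map $\partial_F$. Let $\varphi\colon\pp^1_F\dashrightarrow Z_F$ be a rational map which is regular at $0$ and $\infty$. Assume that $\varphi(0)$ and $\varphi(\infty)$ have entries in $\oo_F$. Then
\[
\partial_F\,\xi(\varphi(0))=\partial_F\,\xi(\varphi(\infty))\quad\text{ in }H^{r-1}(\kappa_F).
\]
\end{proposition}

\begin{proof}
We regard $\varphi$ as a point $\mathbf x\in Z(L)$, where $L=F(u)$. Put
\[
\tau_{ij}:=\tr(x_ix_j)\in L\qquad\text{and}\qquad \eta:=(u)\,\xi(\mathbf x)\in H^{r+1}(L).
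\]
The functions $1$ and $\tau_{ij}$ define a morphism $\pp^1_F\to\pp^N_F$. Let $\mathcal P$ be the normalization of the closure of its graph in $\pp^1\times\pp^N$ over $\oo_F$. This is a normal excellent surface which is proper and flat over $\oo_F$. Let $S$ be the intersection of its special fiber with the preimage of the hyperplane at infinity of $\pp^N$. Since $\oo_F$ is complete, the closure of a closed point $P\in\pp^1_F$ meets the special fiber in a single point. We say that $P$ is \emph{far} if this point lies in $S$, and \emph{near} otherwise. The points $0$ and $\infty$ are near. We proceed in three steps.

\medskip
\textit{Step 1:} We compute the contribution of the near points.
\medskip

Let $P$ be near. Then all the $\tau_{ij}$ are regular at $P$. By Lemma~\ref{lem:lattice}, the tuple $\mathbf x$ is conjugate to a tuple with entries in $\oo_{\pp^1_F,P}$. The forms attached to this tuple are non-degenerate modulo $P$, because the $a_i$ are non-zero constants. So we can take units for the values $b_i$, and $\xi(\mathbf x)$ is a symbol of units at $P$. Hence $\partial_P\eta=0$ if $P\neq0,\infty$, while $\partial_P\eta=\xi(\varphi(P))$ if $P\in\{0,\infty\}$. Theorem~\ref{thm:reciprocity}.(1) for $\pp^1_F$ gives
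\begin{equation}\label{eq:far}
\xi(\varphi(0))+\xi(\varphi(\infty))=\sum_{P\text{ far}}\Cor_{F(P)/F}\,\partial_P\eta.
\end{equation}

\medskip
\textit{Step 2:} Let $C$ be a component of the special fiber which is not contained in $S$, and let $z\in C\cap S$. We show that $\partial_{C,z}\partial_C\eta=0$.
\medskip

Since $C\not\subset S$, all the $\tau_{ij}$ lie in the valuation ring $\oo_{\mathcal P,C}$. By Lemma~\ref{lem:lattice}, so do the traces of all words in the $x_i$. Therefore $h(\mathbf x)$ lies in the maximal ideal of $\oo_{\mathcal P,C}$.

Let $z'$ be a point above $z$ in the normalization of $C$. Let $|\cdot|$ be the rank two valuation of $L$ composed of the valuations defined by $C$ and by $z'$, and let $L^h$ be its henselization. By~\eqref{eq:Z}, we have
\[
|(x_1+\dots+x_r)^2|=|a+h(\mathbf x)|=1.
\]
On the other hand, $z$ maps to the hyperplane at infinity. So the restriction of some $\tau_{ij}$ to $C$ has a pole at $z'$, which means that $|\tau_{ij}|>1$. By Lemma~\ref{lem:reverse}, the form $q_{\mathbf x}$ is isotropic over $L^h$. By Lemma~\ref{lem:symbol}, the class $\eta$ vanishes over $L^h$. The henselization has the same value group and residue field as $L$, so the iterated residue $\partial_{z'}\partial_C$ factors through $H^{r+1}(L^h)$. We conclude that $\partial_{z'}\partial_C\eta=0$ for every $z'$.

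\medskip
\textit{Step 3:} We show that the right-hand side of~\eqref{eq:far} has residue zero.
\medskip

We add the relations of Theorem~\ref{thm:reciprocity}.(3) over the closed points of $S$, and we obtain
\begin{equation}\label{eq:sum}
\sum_C\ \sum_{z\in C\cap S}\Cor_{\kappa(z)/\kappa_F}\,\partial_{C,z}\partial_C\eta=0.
\end{equation}
Here $C$ runs over the prime divisors of $\mathcal P$, and only finitely many terms are non-zero. If $C$ is contained in $S$, then the inner sum vanishes by Theorem~\ref{thm:reciprocity}.(1). If $C$ is any other component of the special fiber, then it vanishes by Step~2. The remaining divisors that meet $S$ are the closures of the far points. By Theorem~\ref{thm:reciprocity}.(2), the closure of a far point $P$ contributes $\partial_F\Cor_{F(P)/F}\,\partial_P\eta$. Thus~\eqref{eq:sum} says that $\partial_F$ annihilates the right-hand side of~\eqref{eq:far}, and the proposition follows.
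\end{proof}

Now we construct two integral points with different residues.

\begin{lemma}\label{lem:two-points}
There are a complete discretely valued extension $F/K$ and points $p,p'\in Z(F)$ with entries in $\oo_F$ such that $\partial_F\,\xi(p)\neq0$ and $\partial_F\,\xi(p')=0$.
\end{lemma}

\begin{proof}
By~\cite[Theorem 29.1]{Mat86}, there is a complete discretely valued extension $F/K$ with the same uniformizer and with residue field
\[
\kappa_F=\kappa((s_3))\cdots((s_r)).
\]
Let $\beta_3,\dots,\beta_r\in\oo_F^*$ be such that $\sigma:=1+\bar\beta_3+\dots+\bar\beta_r$ is a non-zero square in $\kappa_F$. For a unit $\gamma$, consider the matrices
\[
x_1=\begin{pmatrix}0&1\\a_1&0\end{pmatrix},\qquad
x_2=\begin{pmatrix}0&a_2/\gamma\\ \gamma&0\end{pmatrix},\qquad
x_i=\begin{pmatrix}0&\beta_i\\a_i/\beta_i&0\end{pmatrix}\quad(i\geq3).
\]
They satisfy $x_i^2=a_i$. The last equation in~\eqref{eq:Z} reads
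\[
\Big(1+\frac{a_2}{\gamma}+\sum_{i\geq3}\beta_i\Big)\Big(a_1+\gamma+\sum_{i\geq3}\frac{a_i}{\beta_i}\Big)=a+h(\mathbf x).
\]
This is a Laurent polynomial equation in $\gamma$ over $\oo_F$ whose reduction is $\sigma\bar\gamma=\bar a$. By Hensel's lemma, it has a solution $\gamma\in\oo_F^*$. By~\eqref{eq:form}, we may take $b_1=-1$, $b_2=\gamma$, and $b_i=-\beta_i$ for $i\geq3$. Hence
\[
\xi(\mathbf x)=(d)(\gamma)(-\beta_3)\cdots(-\beta_r).
\]
Since $d$ has odd valuation and $\sigma$ is a square, we get
\[
\partial_F\,\xi(\mathbf x)=(\bar a)(-\bar\beta_3)\cdots(-\bar\beta_r).
\]

For $p$, we choose $\bar\beta_i=s_i$ for all $i$. The successive residues of the last class along $s_r,\dots,s_3$ give $(\bar a)\in H^1(\kappa)$, which is non-zero. For $p'$, we choose $\bar\beta_3=-s_3^2$ and $\bar\beta_i=s_i$ for $i\geq4$, so that $(-\bar\beta_3)=0$. In both cases $\sigma$ is a square, by repeated use of Hensel's lemma.
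\end{proof}

\begin{theorem}\label{thm:Z}
With Notation~\ref{not:Z}, assume that $Z$ is smooth and geometrically integral. Then $Z$ is not retract rational over $K$.
\end{theorem}

\begin{proof}
Assume that $Z$ is retract rational, and let $U\subset Z$ be an open subset as in the definition. Let $F$, $p$, and $p'$ be as in Lemma~\ref{lem:two-points}. By the implicit function theorem, $U(F)$ is dense in $Z(F)$ for the valuation topology. Having entries in $\oo_F$ is an open condition. The function $\xi$ is locally constant on $Z(F)$, because $F^{*2}$ is open in $F^*$. So we may assume that $p$ and $p'$ lie in $U(F)$. Then the map in~\eqref{eq:connect} contradicts Proposition~\ref{prop:curves}.
\end{proof}

\section{Proofs of the irrationality theorems}

In this section, we bring $X(t)$ and $Y(a)$ into the form~\eqref{eq:Z}. Retract rationality of a geometrically integral variety is preserved by field extensions. So, in order to disprove it, we may enlarge the ground field.

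\begin{proof}[Proof of Theorem~\ref{thm:local}]
First, we check that $t$ is non-resonant. We have $t_i\neq2$ and $t_i\equiv2$ modulo $\varpi$, so $t_i\neq-2$. Extend the absolute value of $K$ to $\overline K$. Each $\lambda_i$ is a unit, and the identity $t_i-2=(\lambda_i-1)^2/\lambda_i$ gives $|\lambda_i^{\pm1}-1|^2=|t_i-2|$. Therefore
\[
|\lambda_1^{\pm1}\cdots\lambda_r^{\pm1}-1|\leq\max_{i\leq r}|\lambda_i-1|<|\lambda_n^{\pm1}-1|.
\]
Hence Proposition~\ref{prop:geometry} applies. It remains to disprove retract rationality, and for this we may assume that $K$ is complete.

We identify $X(t)$ with the variety of tuples $(C_1,\dots,C_r)$ in $\SL_2^r$ such that $\tr C_i=t_i$ and $\tr(C_1\cdots C_r)=t_n$. Put $\epsilon=\varpi^e$ and write
\[
C_i=\frac{t_i}{2}+\epsilon x_i,\qquad x_i\in\fsl_2.
\]
The condition $\det C_i=1$ becomes
\[
x_i^2=a_i:=\frac{t_i-2}{\epsilon^2}\cdot\frac{t_i+2}{4}.
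\]
The second factor lies in $1+\mm$, so it is a square. Thus $a_i\in\mm\cap dK^{*2}$ for $d=t_1-2$. Next, we expand
\[
\tr(C_1\cdots C_r)=\sum_{I\subset\{1,\dots,r\}}\epsilon^{|I|}\Big(\prod_{j\notin I}\frac{t_j}{2}\Big)\tr\Big(\prod_{i\in I}x_i\Big),
\]
where the last product is taken in increasing order. We have $t_j/2\in1+\epsilon^2\mm$ for $j\leq r$. The terms with $|I|=1$ vanish, and the coefficients of the terms with $|I|\geq3$ lie in $\epsilon^2\mm$. Hence, up to polynomials in traces of words with coefficients in $\mm$, we have
\[
\frac{\tr(C_1\cdots C_r)-2}{\epsilon^2}\equiv\sum_{i<j}\tr(x_ix_j)=(x_1+\dots+x_r)^2-\sum_ia_i\equiv(x_1+\dots+x_r)^2.
\]
Since $(t_n-2)/\epsilon^2=a$, the variety $X(t)$ has the form~\eqref{eq:Z}. We conclude by Theorem~\ref{thm:Z}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $\kappa=k(c_1,\dots,c_r,a)$ be a rational function field. The elements
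\[
t_i=2+c_i^2\varpi^3\quad(i\leq r),\qquad t_n=2+a\varpi^2
\]
of $\kappa((\varpi))$ are algebraically independent over $k$. So they define an embedding of $K$ in $\kappa((\varpi))$. Over this field, Theorem~\ref{thm:local} applies with $e=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:number-fields}]
The residue field at an odd prime contains a non-square, so Theorem~\ref{thm:local} applies to the traces given before the statement. Over $\qq$, we use the prime $3$ together with $29=2+3^3$ and $20=2+2\cdot3^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
We have $|\sqrt{a_i}|<|\sqrt{a_n}|$ for $i\leq r$. So the parameters are non-resonant and Proposition~\ref{prop:geometry} applies. Over the completion of $K$, the variety has the form~\eqref{eq:Z} with $d=a_1$, with unit $a_n$, and with $h=0$. We conclude by Theorem~\ref{thm:Z}. In the generic case, we embed $k(a_1,\dots,a_n)$ in $k(c_1,\dots,c_r,a_n)((\varpi))$ by setting $a_i=c_i^2\varpi$ for $i\leq r$.
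\end{proof}

We finish this section with an application to Euclidean polygons.

\begin{example}\label{ex:polygons}
Let $n\geq4$. Put $\ell=4$ if $n$ is odd and $\ell=19$ if $n$ is even. Let $P_n$ be the $\qq$-variety of $n$-tuples of vectors in Euclidean three-space with sum zero and squared lengths $3,\dots,3,\ell$. It has a rational point. Indeed, we have
\[
(2,0,0)=(1,1,1)+(1,-1,-1),\qquad(3,3,1)=(1,1,1)+(1,1,1)+(1,1,-1),
\]
and we can append pairs of opposite vectors. Over $\qq_3$, the sum of three squares is isotropic, so it is isometric to the form $x\mapsto-x^2$ on $\fsl_2$. Hence $P_n$ becomes isomorphic to $Y(-3,\dots,-3,-\ell)$ over $\qq_3$. Since $-\ell\equiv2$ modulo $3$, Theorem~\ref{thm:additive} shows that $P_n$ is not stably rational over $\qq$.
\end{example}

\section{Sums of matrices of higher rank}

In this section, we prove Theorem~\ref{thm:higher-rank}. For $m\geq3$, the adjoint orbits are swept out by affine subspaces which are defined without choosing an eigenvector. Along these subspaces the equation $\sum x_i=0$ is linear.

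\begin{proof}[Proof of Theorem~\ref{thm:higher-rank}]
Let $Y$ be the variety in the statement. It is the generic fiber of a morphism $\fsl_m^{n-1}\to\af^{n(m-1)}$, so it is either empty or integral. Let $O_i\subset\fsl_m$ be the variety of matrices with characteristic polynomial $f_i$. It is the $\GL_m$-orbit of the companion matrix, whose stabilizer $T_i$ is the torus of units of the \'etale algebra defined by $f_i$. By Hilbert's Theorem 90, $O_i\times T_i$ is birational to $\GL_m$. Since $T_i$ is rational, $O_i$ is stably rational.

Let $x\in O_i$ and let $v$ be a vector such that $v$ and $xv$ are independent. We define
\[
H(x,v):=\{v\otimes\phi\mid\phi(v)=\phi(xv)=0\}\subset\fsl_m.
\]
This space has dimension $m-2>0$. For $N,N'\in H(x,v)$ we have $NN'=NxN'=0$. Therefore
\[
x^N:=(1+N)x(1-N)=x+[N,x]
\]
lies in $O_i$, and it satisfies
\begin{equation}\label{eq:invariance}
x^Nv=xv,\qquad H(x^N,v)=H(x,v),\qquad[N',x^N]=[N',x].
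\end{equation}
The space $T(x,v):=[H(x,v),x]$ is non-zero, because no non-zero nilpotent matrix commutes with $x$. Its conjugates $T(gxg^{-1},gv)$ span $\fsl_m$, since the adjoint representation is irreducible. As $n\geq m^2-1$, we can successively choose pairs $(x_i,v_i)$ over $\overline K$ so that
\begin{equation}\label{eq:span}
T(x_1,v_1)+\dots+T(x_n,v_n)=\fsl_m.
\end{equation}
This is an open condition, so we may take $v_1,\dots,v_n\in K^m$. We fix these vectors.

Let $V\subset\prod_iO_i$ be the dense open subset where each pair $v_i,x_iv_i$ is independent and~\eqref{eq:span} holds. Let $\mathcal H\to V$ be the vector bundle with fibers $\bigoplus_iH(x_i,v_i)$. By~\eqref{eq:invariance}, the formula $(x_i,N_i)\mapsto(x_i^{N_i},-N_i)$ defines an involution of $\mathcal H$. It exchanges the restriction of $\mathcal H$ to $Y\cap V$ with
\[
W:=\Big\{(x_i,N_i)\in\mathcal H\ \Big|\ \sum_i[N_i,x_i]=-\sum_ix_i\Big\}.
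\]
By~\eqref{eq:span}, the variety $W$ is a torsor under a vector bundle over $V$. We conclude that $Y$ is non-empty and stably birational to $\prod_iO_i$. Hence $Y$ is stably rational.
\end{proof}

\end{document}
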